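\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\we}{\omega_{eff}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\bf Qualitative behavior of cosmological models with log-convex matter fields: the global attractor and the succession of eras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study flat cosmologies sourced by any number of scalar fields and fluids whose energy densities are log-convex functions of the fields and of $\ln a$. No other assumption is made on the form of the potential, so the equations need not reduce to an autonomous system with critical points. We find a monotonicity formula that takes the place of the stability analysis. For dark matter, a perfect fluid and scalar fields with potential $V$, it shows that every expanding solution has $\we\to\min\{0,\lambda_*^2/3-1\}$, where $\lambda_*=\inf\|\nabla V\|/V$. It also fixes the order of the cosmological eras. The index $(1-\we)/\sqrt{1-\Omega_{kin}}$ cannot decrease from one long era to a later one, and every succession with strictly increasing index occurs in some model.
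\end{abstract}

\section{Introduction}
Observations indicate that a nearly flat universe has passed from radiation domination to matter domination and then to accelerated expansion \cite{riess,perl}. Scalar fields rolling in a potential are standard candidates for the last stage \cite{RP,SWZ}. Their equations can rarely be solved, and it is customary to write them as a dynamical system and examine its critical points \cite{WE,CLW}.

Shah, Samanta and Capozziello \cite{SSC} applied this method to a mixture of dark matter, a perfect fluid and one scalar field, with an exponential or an inverse power law potential. They proposed that such an analysis could establish the succession of the cosmological eras. Linearization, however, describes only solutions that are already near a critical point. It also requires a potential special enough for the system to close.

Global results are known for particular classes. Alho, Lim and Uggla \cite{ALU} used monotone functions to treat one exponential potential with one fluid. Rendall \cite{Rendall} treated single fields in the slow-roll regime. Alho, Uggla and Wainwright \cite{AUW1,AUW2} built global state spaces for one field with prescribed asymptotics of the potential. For the accelerating tracker models they conjectured that the sink attracts all interior orbits \cite{AUW2}. With several fields, attention has centered on sums of exponentials. Their scaling solutions and stability were studied in \cite{LMS,CvdH,CNV,HPVW}. Shiu, Tonioni and Tran \cite{STT} proved late-time bounds, and convergence under conditions on the exponents. The convex hull of the exponents plays a role in \cite{STT,CRV}. Some restriction on the potential is needed, since periodically modulated slopes show chaos in numerical work \cite{Tian}.

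Here we show that log-convexity is restriction enough. It includes both potentials of \cite{SSC}, their sums and products in any number of fields, and matter coupled to the fields. We prove three results.
\begin{enumerate}
\item Every expanding solution approaches one explicit scaling state, provided a condition holds that is automatic when uncoupled dark matter is present (Theorem 1 and Corollary 1). The slope and the Hessian of $\ln V$ may be unbounded, and no asymptotic form of $V$ is assumed.
\item Long eras occur in the order of a single index. The bounds are uniform over all models, solutions and numbers of fields (Theorem 2).
\item Apart from the case of equal indices, this is the only constraint on the succession of eras (Theorem 3).
\end{enumerate}
For exponential potentials the limit states are the known scaling solutions. To our knowledge, convergence for general log-convex sources, the ordering of eras and the formula behind both are new.

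Several ingredients are borrowed. The Lorentzian geometry of minisuperspace is standard \cite{TW}, as is its use in finding monotone functions \cite{HU}. Theorem 1 is a second order, Lorentzian counterpart of the fact that a convex gradient flow selects the gradient of least norm \cite{Pazy,HS}. Averaging tangent planes along a trajectory is the device of dual averaging in optimization \cite{Nest}.

Sec.~2 describes the sources. Sec.~3 contains the dynamical analysis, divided into four cases. Sec.~4 gives conclusions and open questions.

\section{Cosmic fluids}
We consider General Relativity with $n$ canonical scalar fields $\phi=(\phi_1,\dots,\phi_n)$ and matter, in units $8\pi G=1$. The metric is flat Friedmann--Robertson--Walker, with $H=\dot a/a>0$ and $N=\ln a$. We collect the potential and the matter densities in a finite sum $U(N,\phi)=\sum_jU_j(N,\phi)$. The field equations are
\begin{equation}\label{field}
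3H^2=\tfrac12\|\dot\phi\|^2+U,\qquad
\ddot\phi+3H\dot\phi+\nabla_\phi U=0,\qquad
\dot H=-\tfrac12\|\dot\phi\|^2+\tfrac16\partial_NU .
\end{equation}
The $U_j$ are positive $C^2$ functions on $\mathbb R\times\mathcal D$, where $\mathcal D\subset\mathbb R^n$ is open and convex. We call the model \emph{log-convex} if
\begin{itemize}
\item[(H1)] each $\ln U_j$ is a convex function of $(N,\phi)$;
\item[(H2)] $\partial_NU_j\le0$, which is the null energy condition;
\item[(H3)] for each $N$, $U\to\infty$ as $\phi$ tends to a boundary point of $\mathcal D$ (void if $\mathcal D=\mathbb R^n$).
\end{itemize}
Log-convexity is preserved by sums, products, positive powers and integrals. The following components are therefore allowed.
\begin{itemize}
\item A potential with convex $\ln V$, such as $e^{-\lambda\phi}$, $\phi^{-\alpha}$, $(\sinh\phi)^{-\alpha}$ or $e^{1/\phi}$, and sums and products of these in several fields. For one field the condition is $VV_{,\phi\phi}\ge V_{,\phi}^2$, that is $\Gamma\ge1$.
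\item A perfect fluid $\rho\propto a^{-3(1+\omega)}$ with $\omega\ge-1$. Dark matter has $\omega=0$, and negative spatial curvature acts as $\omega=-1/3$.
\item Coupled dark matter $\rho\propto m(\phi)a^{-3}$ with log-convex mass $m$ \cite{Amendola}.
\item Collisionless particles of such a mass \cite{FNW}, for which $\rho=a^{-3}\int\sqrt{m(\phi)^2+p^2/a^2}\,f(p)\,d^3p$ with $f\ge0$ compactly supported.
\end{itemize}

To each component we attach a \emph{source vector} in $\mathbb R^{1+n}$,
\begin{equation}
A_j=\Big(1-\omega_j,\ \sqrt{\tfrac23}\,\lambda_j\Big),\qquad
\omega_j=-1-\tfrac13\partial_N\ln U_j,\qquad \lambda_j=-\nabla_\phi\ln U_j .
\end{equation}
The total source has vector $A=(A^0,\vec A)=\sum_jU_jA_j/U$, and $A^0\le2$ by (H2). Let $K_0$ be the convex hull of all values of all the $A_j$, and let $K$ be its closure. We write
\[
\ip AB=A^0B^0-\vec A\cdot\vec B .
\]
A vector is called timelike if $B^0>\|\vec B\|$, and then $|B|=\ip BB^{1/2}$. Timelike vectors obey the reverse Cauchy--Schwarz inequality $\ip AB\ge|A||B|$.

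\section{Dynamical system analysis}
Let $x=\dot\phi/(\sqrt6H)\in\mathbb R^n$. Then $x^2=\|x\|^2$ is the kinetic fraction $\Omega_{kin}$, and $1-x^2=U/3H^2$. Define $\we$ by $\dot H=-\frac32(1+\we)H^2$. With a prime for $d/dN$, equations \eqref{field} become
\begin{equation}\label{sys}
\phi'=\sqrt6\,x,\qquad x'=\tfrac32(1-x^2)(\vec A-A^0x),\qquad 1-\we=(1-x^2)A^0 .
\end{equation}
Since $H$ does not increase, $U$ is bounded along a solution. By (H2), (H3) and $\|\phi'\|<\sqrt6$, the field stays in a compact subset of $\mathcal D$ on bounded intervals of $N$. There $A$ is bounded and $\|x\|$ cannot reach $1$. Every solution thus exists for all later $N$.

\bigskip\noindent\textbf{Case-I:} One component with a constant source vector

\medskip\noindent
If $A$ is constant and timelike, $x=\vec A/A^0$ solves \eqref{sys}. On this scaling solution
\begin{equation}\label{index}
A=\frac{1-\we}{1-x^2}\,(1,x),\qquad |A|=\frac{1-\we}{\sqrt{1-x^2}} .
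\end{equation}
We call the last expression the \emph{index} of the state. The same relations hold for the scaling solutions of mixtures, since they follow from $x'=0$. The familiar states \cite{CLW} have the following indices, kination being a limiting case.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
\textbf{State} & $x^2$ & $\we$ & \textbf{Index}\\\hline
Kination & $1$ & $1$ & $0$\\
Perfect fluid & $0$ & $\omega$ & $1-\omega$\\
Dark matter & $0$ & $0$ & $1$\\
Dark matter scaling, $\lambda^2>3$ & $3/(2\lambda^2)$ & $0$ & $(1-3/(2\lambda^2))^{-1/2}$\\
Scalar field dominated, $\lambda^2<6$ & $\lambda^2/6$ & $\lambda^2/3-1$ & $2\sqrt{1-\lambda^2/6}$\\
de Sitter & $0$ & $-1$ & $2$\\\hline
\end{tabular}
\end{center}

\bigskip\noindent\textbf{Case-II:} A general log-convex mixture

\medskip\noindent
Fix a solution, and shift $N$ and $\phi$ so that both vanish at a chosen initial time. Put
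\[
q=\tfrac32\big(N,\phi/\sqrt6\big),\qquad \Psi(q)=\ln\big(a^3\sqrt{U/3}\big),\qquad P=a^3H\,(1,x).
\]
The function $\Psi$ is convex, $d\Psi=\ip A{dq}$, and $|P|=e^\Psi$. Along the solution $dq=\frac32(1,x)\,dN$ is timelike. Define $\tau$ and $M$, both vanishing at $N=0$, by
\[
d\tau=|dq|=\tfrac32\sqrt{1-x^2}\,dN,\qquad
dM=\ip P{dq}=e^\Psi d\tau=\tfrac32(1-x^2)P^0\,dN .
\]
We have $(\ln P^0)'=\frac32(1-\we)$. Together with \eqref{sys} this gives
\begin{equation}\label{dP}
dP=A\,dM .
\end{equation}
For $N>0$ we introduce
\begin{equation}\label{defs}
W=\frac PM,\qquad k=|W|=\frac{d\ln M}{d\tau},\qquad
Z=\int_0^N(\Psi+1)\,dM,\qquad
\kappa=\frac1M\int_0^N\ln k\,dM=\frac ZM-\ln M .
\end{equation}
The last equality uses $\ln k=\Psi-\ln M$. We also set $p=P^0(0)$ and $E=\ip{P(0)}q/M$. From $0\le\ip{P(0)}{dq}\le3p\,dN$, and from \eqref{dP} with $A^0\le2$, we get
\begin{equation}\label{bounds}
0\le E\le\frac{3pN}M,\qquad k\le W^0\le2+\frac pM .
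\end{equation}

The quantity $1-\kappa$ is the entropy of the probability density $e^\Psi/M$ on the elapsed interval of $\tau$. The next lemma says that it is monotone, up to a term that comes from the initial data.

\begin{lemma}[monotonicity formula]
For every $s>0$ and every point $\tilde q$ in the domain of $\Psi$,
\begin{equation}\label{key}
M(s)\Psi(\tilde q)\ge Z(s)+\ip{P(s)}{\tilde q-q(s)}-\ip{P(0)}{\tilde q}.
\end{equation}
Consequently
\begin{equation}\label{mono}
\frac{d\kappa}{d\ln M}=\ln k-\kappa\ge-E .
\end{equation}
\end{lemma}
\begin{proof}
By convexity, $\Psi(\tilde q)\ge\Psi(q)+\ip A{\tilde q-q}$ at every point $q$ of the solution. By \eqref{dP},
\[
\ip A{\tilde q-q}\,dM=d\ip P{\tilde q-q}+\ip P{dq}=d\ip P{\tilde q-q}+dM .
\]
Integrating the inequality against $dM$ over $[0,s]$ gives \eqref{key}. The choice $\tilde q=q(s)$ gives $\Psi\ge Z/M-E$, which is $\ln k\ge\kappa-E$. The equality in \eqref{mono} follows from the definition of $\kappa$.
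\end{proof}

\begin{theorem}
Consider a log-convex model for which $K$ contains a timelike vector. Then $K$ has a unique longest timelike vector $A_*$. Among the timelike vectors of $K$ it is characterized by
\begin{equation}\label{opt}
\ip{A_*}B\le|A_*|^2\quad\text{for all }B\in K .
\end{equation}
Every expanding solution satisfies, as $N\to\infty$ and for each fixed $s>0$,
\begin{equation}\label{limit}
x\to x_*=\frac{\vec A_*}{A_*^0},\qquad
\frac1s\int_N^{N+s}\we\,dN\to\omega_*=1-\frac{|A_*|^2}{A_*^0}.
\end{equation}
If $\Psi-\ip{A_*}q$ is bounded below, then $\|x-x_*\|=O(N^{-1/2})$.
\end{theorem}

\begin{proof}
The set of $B\in K$ with $\|\vec B\|\le B^0$ is compact, because $B^0\le2$. So a longest vector $A_*$ exists; put $g=|A_*|>0$. Differentiating along the segment from $A_*$ to $B\in K$ gives \eqref{opt}. Conversely, \eqref{opt} and the reverse Cauchy--Schwarz inequality give $|B|\le|A_*|$ for timelike $B\in K$, with equality only for $B=A_*$.

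Below, $c$ and $C$ are positive constants that may depend on the solution and on the vector $B$ chosen in Step 1.

\emph{Step 1: growth of $M$.} Let $B$ be a timelike vector such that
\begin{equation}\label{minor}
\Psi\ge\ip Bq-C\quad\text{everywhere.}
\end{equation}
Every $B\in K_0$ satisfies \eqref{minor}. Indeed $\Psi\ge\ln(a^3\sqrt{U_j/3})$, the latter function lies above its tangent planes, and we may take convex combinations of these planes.

Along the solution $\ip B{dq}\ge c\,dN$ and $\ip B{dq}\ge|B|\,d\tau$. Also $\Psi\le\ln(p+2M)$ by \eqref{bounds}. Hence $M\to\infty$, and from some time $N_1$ on we have $\ln M\ge1$ and
\begin{equation}\label{growth}
N\le C\ln M,\qquad \ln M\ge|B|\tau-C .
\end{equation}
Since $k$ is bounded for $N\ge N_1$ and $d\tau=d\ln M/k$, we also have $\tau\ge cN-C$.

By \eqref{bounds} and \eqref{growth}, $E\le C\ln M/M$. The tail $R(N)=\int_N^\infty E\,d\ln M$ obeys a bound of the same form. In particular $\int_{N_1}^\infty R\,d\ln M<\infty$.

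\emph{Step 2: a lower bound on $k$.} Put $\sigma=\kappa-R$. By \eqref{mono}, $\sigma$ is nondecreasing, and
\begin{equation}\label{sig}
-E\le\ln k-\sigma\le\frac{d\sigma}{d\ln M}+R .
\end{equation}
Using $e^{-y}\ge1-y$, we find
\[
d\tau=e^{-\sigma}e^{-(\ln k-\sigma)}\,d\ln M\ge e^{-\sigma}\,d\ln M-e^{-\sigma}R\,d\ln M-e^{-\sigma}\,d\sigma .
\]
Integrate from $N_1$ to $N$. As $\sigma$ is nondecreasing, the last two terms have bounded integrals, and
\[
\tau(N)\ge e^{-\sigma(N)}\ln\frac{M(N)}{M(N_1)}-C .
\]
With \eqref{growth} this gives $e^\sigma\ge(|B|\tau-C)/(\tau+C)$. The first inequality in \eqref{sig} then yields
\begin{equation}\label{klow}
k\ge|B|-C/N\quad\text{for large }N .
\end{equation}
The timelike vectors of $K_0$ have lengths arbitrarily close to $g$. Therefore $\liminf k\ge g$.

\emph{Step 3: convergence.} Split $W$ into a component $W_\parallel=\ip{A_*}W/g$ along $A_*$ and a spacelike part $W_\perp$ orthogonal to $A_*$. Equations \eqref{dP} and \eqref{opt} give $W_\parallel\le g+C/M$. Moreover $W_\parallel\ge k$ and $-\ip{W_\perp}{W_\perp}=W_\parallel^2-k^2$. It follows that
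\[
\|W-A_*\|^2\le C\big(\max\{g-k,0\}+1/M\big)\to0 .
\]
Since $x=\vec W/W^0$, we obtain $x\to x_*$. If $B=A_*$ satisfies \eqref{minor}, then \eqref{klow} gives the stated rate.

Finally, $\frac32(1-\we)=(\ln W^0)'+(\ln M)'$. Here $W^0\to A_*^0$, and
\[
(\ln M)'=\tfrac32(1-x^2)W^0\to\tfrac32\,g^2/A_*^0 .
\]
Integration over $[N,N+s]$ proves the second limit in \eqref{limit}.
\end{proof}

The exponent $1/2$ cannot be improved. Take $V=1+\phi^{-\alpha}$, with or without dark matter. Then $A_*=(2,0)$ and the boundedness hypothesis holds. Suppose $x=O(N^{-\nu})$ with $\nu<1$. Then $\phi\le CN^{1-\nu}$. Integrating $(a^3\dot\phi)'=-a^3V_{,\phi}/H$ gives $x\ge cN^{-(1-\nu)(1+\alpha)}$ for large $N$. Hence $\nu\le(1+\alpha)/(2+\alpha)$, which tends to $1/2$ as $\alpha\to0$.

\bigskip\noindent\textbf{Case-III:} Dark matter, perfect fluids and scalar fields

\medskip\noindent
Now let $U=V(\phi)+\sum_i\rho_i$. The fluids are uncoupled, with distinct constant parameters $\omega_i\in(-1,1]$. Let $w=\min\omega_i$, and assume $w<1$. The mixture of \cite{SSC} has $w=0$.

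Let $\Lambda$ be the closure of the range of $-\nabla\ln V$. For a closed convex function, the closure of the range of the subdifferential is the closure of the domain of the conjugate function \cite[Secs.~23--24]{Rock}. So $\Lambda$ is convex and has a unique element $\vec\lambda_*$ of least norm. It satisfies
\begin{equation}\label{lam}
\lambda_*:=\|\vec\lambda_*\|=\inf_{\mathcal D}\frac{\|\nabla V\|}V,\qquad
\vec\lambda_*\cdot\lambda\ge\lambda_*^2\quad(\lambda\in\Lambda).
\end{equation}

\begin{corollary}
If $\ln V$ is convex and (H3) holds, every expanding solution has the following limits.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
\textbf{Condition} & $x$ & $\Omega_\phi$ & $\we$\\\hline
$\lambda_*^2\le3(1+w)$ & $\vec\lambda_*/\sqrt6$ & $1$ & $\lambda_*^2/3-1$\\
$\lambda_*^2>3(1+w)$ & $\sqrt{3/2}\,(1+w)\vec\lambda_*/\lambda_*^2$ & $3(1+w)/\lambda_*^2$ & $w$\\\hline
\end{tabular}
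\end{center}
The fluids with $\omega_i>w$ have $\Omega_i\to0$.
\end{corollary}
\begin{proof}
The set $K$ is generated by the vectors $(1-\omega_i,0)$ and $(2,\sqrt{2/3}\,\lambda)$ with $\lambda\in\Lambda$. It suffices to check \eqref{opt} on these.

In the first row take $A_*=(2,\sqrt{2/3}\,\vec\lambda_*)$. The conditions are \eqref{lam} and $2(1-w)\le4-\frac23\lambda_*^2$, and both hold.

In the second row take $x_*$ from the table and $A_*=(1-w)(1,x_*)/(1-x_*^2)$. This is the convex combination of $(2,\sqrt{2/3}\,\vec\lambda_*)$ and $(1-w,0)$ in which the former has weight
\[
\frac{(1-w)x_*^2}{(1+w)(1-x_*^2)}\in(0,1).
\]
We have $|A_*|^2=(1-w)A_*^0$. The conditions become $1-\omega_i\le1-w$ and $2-(1+w)\vec\lambda_*\cdot\lambda/\lambda_*^2\le1-w$, and both hold.

Theorem 1 now gives the limit of $x$ and of the running averages of $\we$. Next,
\begin{equation}\label{fluids}
\we=2x^2-1+\sum_i(1+\omega_i)\Omega_i,\qquad \Omega_i'=3(\we-\omega_i)\Omega_i .
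\end{equation}
The sum is a Lipschitz function of $N$. Its running averages converge to the same limit for every $s>0$, so it converges. Thus $\we\to\omega_*$. The ratio of $\rho_i$ to the density of the fluid with parameter $w$ is proportional to $a^{-3(\omega_i-w)}$. This and \eqref{fluids} give the density parameters.
\end{proof}

\noindent\textbf{Subcase I:} Exponential potential.
Here $\lambda_*=|\lambda|$. With dark matter, the attractor is scalar field dominated for $\lambda^2\le3$ and is the dark matter scaling solution for $\lambda^2>3$, in agreement with \cite{CLW,ALU}. No stable point was found for this potential in \cite{SSC}, because of a sign in the equation for $z=\sqrt{\Omega_{DM}}$. With $y^2=V/3H^2$, that equation should read
\[
z'=\tfrac32\we z=-\tfrac32z\big[1+(\omega-1)x^2+(\omega+1)(y^2-1)+\omega z^2\big].
\]

\medskip\noindent\textbf{Subcase II:} Power law potential.
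For $V\propto\phi^{-\alpha}$ with $\alpha>0$ we have $\lambda_*=0$. Every solution has $\Omega_\phi\to1$ and $\we\to-1$, a state that \cite{SSC} examined through a non-hyperbolic linearization. More generally, Corollary 1 gives the limits of $\Omega_\phi$ and $\we$ conjectured in \cite{AUW2} whenever the potential is log-convex.

\medskip\noindent\textbf{Subcase III:} Several fields.
For $V=\phi_1^{-\alpha_1}e^{-\lambda_1\phi_1}+\phi_2^{-\alpha_2}e^{-\lambda_2\phi_2}$, with positive parameters, $\Lambda$ is the convex hull of two rays, and $\lambda_*^{-2}=\lambda_1^{-2}+\lambda_2^{-2}$. So the assisted inflation law \cite{LMS} holds for all solutions despite the power law factors. For $\ln V=\sqrt{1+\|\phi\|^2}-b\cdot\phi$ with $\|b\|>1$, the set $\Lambda$ is a ball and $\lambda_*=\|b\|-1$. In general, with $w=0$, all solutions eventually accelerate if $\lambda_*^2<2$ and eventually decelerate if $\lambda_*^2>2$.

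\medskip\noindent\textbf{Subcase IV:} Convexity of $V$ is not enough.
The potential $V=\exp(-2\phi+\frac14\cos\phi)$ is decreasing and strictly convex, with slope $\lambda=2+\frac14\sin\phi$. Add dark matter and a fluid with $0<\omega\le1$. Then $\Omega_{PF}\to0$, so $\we=x^2-y^2+o(1)$. Suppose $x$ and $y$ converge. If $y\to0$, then
\[
y'/y=\tfrac32(1+x^2)-\sqrt{3/2}\,\lambda x+o(1)
\]
is eventually positive, because $\lambda\le9/4<\sqrt6$. This is absurd, so $\lim y>0$. The derivative $x'=-\frac32(1-\we)x+\sqrt{3/2}\,\lambda y^2$ is uniformly continuous, so it tends to zero. Hence $\lambda(\phi)$ converges and $\lim x>0$. But then $\phi\to\infty$ and $\lambda(\phi)$ oscillates. No solution of this model approaches a scaling state.

\bigskip\noindent\textbf{Case-IV:} The succession of eras

\medskip\noindent
A \emph{type} is a pair $(\xi,\bar\omega)$ with $0\le\xi<1$ and $0<1-\bar\omega\le2(1-\xi)$. The last inequality expresses (H2). The index of the type is
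\[
I=\frac{1-\bar\omega}{\sqrt{1-\xi}}\in(0,2].
\]
An \emph{era} of this type, with length $T$ and accuracy $\delta$, is an interval of $T$ e-folds on which $|x^2-\xi|+|\we-\bar\omega|\le\delta$.

\medskip\noindent\textbf{Subcase I:} Which successions are forbidden.

\begin{theorem}
Let $(\xi,\bar\omega)$ have index $I$, and let $0<J<I$. There are $\delta,T>0$, depending only on $\xi$, $\bar\omega$ and $J$, with the following property. If a solution of any log-convex model has an era of this type, length $T$ and accuracy $\delta$, then at all later times
\begin{equation}\label{order}
1-x^2\ge\frac{J^2}4,\qquad
\int_{N_1}^{N_2}\Big(1-\we-J\sqrt{1-x^2}\Big)dN\ge-\frac23\ln\frac2J\quad(N_1<N_2).
\end{equation}
In particular, given two types with indices $I_1>I_2$, a sufficiently long and accurate era of the first type is never followed by such an era of the second.
\end{theorem}
\begin{proof}
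Let the era be $[0,T]$, and define $M,Z,k,\kappa$ from its beginning. Multiplying $P$, $M$ and $e^\Psi$ by a common constant does not change $W$, $\kappa$ or $E$, so we may assume $P^0(T)=1$. In this proof $o(1)$ refers to $\delta\to0$ and $T\to\infty$. All constants and error terms depend only on the type.

Put $\beta=\frac32(1-\bar\omega)>0$. For $0\le s\le T$ we have $P^0(T-s)=\exp[-(\beta+O(\delta))s]$. In particular $p\le e^{-\beta T/2}$. Recall that $dM=\frac32(1-x^2)P^0dN$ and $\Psi=\ln P^0+\frac12\ln(1-x^2)$. Dominated convergence gives
\[
M(T)=\frac{1-\xi}{1-\bar\omega}+o(1),\qquad
\frac{Z(T)}{M(T)}=\tfrac12\ln(1-\xi)+o(1).
\]
By \eqref{defs}, $\kappa(T)=\ln I+o(1)$.

For $N\ge T$, apply \eqref{key} with $s=T$ and $\tilde q=q(N)$. Using $\Psi\le\ln(p+2M)$, we get
\[
M(T)\ln\big(p+2M(N)\big)\ge Z(T)+\tfrac32\big(1-\|x(T)\|\big)(N-T)-3pN .
\]
Since $pT=o(1)$ and $\|x(T)\|$ is bounded away from $1$, it follows that
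\[
N-T\le C\Big(1+\ln\frac{M(N)}{M(T)}\Big).
\]
By \eqref{bounds}, both $\sup_{N\ge T}E$ and $\int_T^\infty E\,d\ln M$ are then $O(pT)=o(1)$. Formula \eqref{mono} gives first $\kappa\ge\ln I-o(1)$, and then
\[
I-o(1)\le k\le W^0\le2+o(1)\qquad\text{uniformly for }N\ge T .
\]

The first inequality in \eqref{order} follows from $\sqrt{1-x^2}=k/W^0$. For the second,
\[
\frac32\int_{N_1}^{N_2}(1-\we)\,dN=\int_{N_1}^{N_2}k\,d\tau+\ln\frac{W^0(N_2)}{W^0(N_1)}
\ge\frac32J\int_{N_1}^{N_2}\sqrt{1-x^2}\,dN+\ln\frac J2 .
\]
For the last claim choose $I_2<J<I_1$. On an accurate era of the second type, the integrand in \eqref{order} is less than a negative constant. The length of that era is therefore bounded.
\end{proof}

For example, a long and accurate dark matter era has index $1$. After it the kinetic fraction never exceeds $3/4+\eta$, with $\eta$ as small as we wish. Kination cannot return, however steep the potential is. A second consequence is that a long, steady acceleration has no exit.

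\begin{corollary}
In the models of Case-III, let $-1\le\bar\omega<w$ and $\eta>0$. There are $\delta,T>0$, depending only on $\bar\omega,w,\eta$, such that if $|\we-\bar\omega|\le\delta$ for $T$ e-folds, then $\we\le\bar\omega+\eta$ forever after.
\end{corollary}
\begin{proof}
By \eqref{fluids}, $\sum\Omega_i=o(1)$ on the second half of the interval. This half is thus an era of type $(\xi,\bar\omega)$ with $\xi=(1+\bar\omega)/2$, and its index is $2\sqrt{1-\xi}$. Theorem 2 gives $x^2\le\xi+o(1)$ at all later times. The $\Omega_i$ decrease as long as $\we<w$. During that time \eqref{fluids} gives $\we\le\bar\omega+o(1)<w$, so the bound persists forever.
\end{proof}

\noindent\textbf{Subcase II:} Which successions occur.

\begin{theorem}
Given finitely many types with strictly increasing indices, and any $\delta,T>0$, there is a log-convex model with one scalar field and a solution that has eras of these types, in the given order, each of length $T$ and accuracy $\delta$.
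\end{theorem}
\begin{proof}
By \eqref{index}, a type corresponds to the vector $I(\cosh\theta,\sinh\theta)$ with $\tanh\theta=\sqrt\xi$. The condition $A^0\le2$ defines a convex region in the coordinates $(\ln I,\theta)$. Join consecutive types by segments in these coordinates and subdivide the segments evenly. The increments of $\ln I$ are positive and of first order in the step, while $\ln\cosh\Delta\theta$ is of second order. A fine subdivision therefore gives timelike vectors $B_1,\dots,B_m$, including the given ones, with
\begin{equation}\label{chain}
B_i^0\le2,\qquad |B_i|<|B_{i+1}|,\qquad \ip{B_i}{B_{i+1}}<|B_{i+1}|^2 .
\end{equation}

Take $U_i=c_ia^{-6}e^{2\ip{B_i}q}$ with $c_i>0$. These are exponentially coupled fluids with source vectors $B_i$. The shares $s_i=U_i/U$ obey
\[
s_i'=3s_i\ip{B_i-A}{(1,x)},\qquad A=\sum_js_jB_j .
\]
With the equation for $x$ in \eqref{sys}, this is an autonomous system. Any positive initial shares are obtained by a choice of the $c_i$.

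Let $Q_i$ be the critical point $s_i=1$, $x=B_i^1/B_i^0$. Its eigenvalue in the $x$ direction is negative. The eigenvalue associated with $s_j$, $j\ne i$, is
\[
3\big(\ip{B_j}{B_i}-|B_i|^2\big)/B_i^0 .
\]
This is positive for $j>i$ by the reverse Cauchy--Schwarz inequality, and negative for $j=i-1$ by \eqref{chain}.

Let $F_i$ be the invariant set $s_1=\dots=s_{i-1}=0$. Inside $F_i$, both $Q_i$ and $Q_{i+1}$ are hyperbolic. Let $\mathcal U_i$ be the unstable manifold of $Q_i$ in $F_i$. Near $Q_i$ it is a graph over $(s_{i+1},\dots,s_m)$. The unstable manifold of $Q_{i+1}$ in $F_i$ is $\mathcal U_{i+1}$.

Consider the face on which only $s_i$ and $s_{i+1}$ are nonzero. Theorem 1 and \eqref{chain} give $x\to B_{i+1}^1/B_{i+1}^0$ there. The derivative of $\ln(s_i/s_{i+1})$ then has a negative limit, so every orbit in the face tends to $Q_{i+1}$. The face is thus an open part of the two-dimensional stable manifold of $Q_{i+1}$ in $F_i$. The graph $\mathcal U_i$ meets it transversally. By the inclination lemma \cite{PdM}, every point of $\mathcal U_{i+1}$ is a limit of points of $\mathcal U_i$ with $s_i>0$.

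We now show, by descending induction on $i$, that $\mathcal U_i$ contains a point with $s_i,\dots,s_m>0$ whose forward orbit stays for more than $T$ e-folds in prescribed open neighborhoods of $Q_i,\dots,Q_m$, in this order. For $i=m$ take $Q_m$ itself. Given such a point for $i+1$, all nearby points of $F_i$ make the same visits, by continuous dependence. Choose one of them on $\mathcal U_i$ with positive shares. Following its orbit backwards brings it near $Q_i$ for as long as we wish. This completes the induction, and the case $i=1$ proves the theorem.
\end{proof}

Theorem 3 also shows that the first bound in \eqref{order} is sharp. An era of index $I<2$ can be followed by one of any slightly larger index $I'$ with $A^0=2$, and on the latter $1-x^2$ is arbitrarily close to $I'^2/4$.

\section{Conclusion and Perspectives}
We have replaced the local analysis of critical points by one inequality, \eqref{mono}, which holds for every log-convex mixture. For dark matter, a perfect fluid and any number of scalar fields, the single number $\lambda_*=\inf\|\nabla V\|/V$ determines the final state of every expanding solution, including at the borderline value $\lambda_*^2=3$. Ordinary convexity of $V$ does not suffice for this.

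The same inequality answers, for this class, the question about the succession of eras raised in \cite{SSC}. Long eras follow one another in order of nondecreasing index, and each strictly increasing sequence is realized by some model. The standard history of kination, radiation, matter and de Sitter expansion has indices $0,\frac23,1,2$. Within the log-convex class these eras, if long, can occur in no other order.

Several questions remain. Theorem 1 does not cover models in which $K$ has no timelike vector, such as a potential with $\lambda_*^2\ge6$ and no matter. For general coupled sources we have proved convergence of $x$, but of $\we$ only in running averages. Successions of distinct eras with equal index are not decided. Finally, the proof uses the flatness of field space and spatial homogeneity, and it would be of interest to relax either.

\begin{thebibliography}{99}
\bibitem{riess} A. G. Riess et al., Astron. J. \textbf{116} (1998) 1009.
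\bibitem{perl} S. Perlmutter et al., Astrophys. J. \textbf{517} (1999) 565.
\bibitem{RP} B. Ratra and P. J. E. Peebles, Phys. Rev. D \textbf{37} (1988) 3406.
\bibitem{SWZ} P. J. Steinhardt, L. Wang and I. Zlatev, Phys. Rev. D \textbf{59} (1999) 123504.
\bibitem{WE} J. Wainwright and G. F. R. Ellis (eds.), Dynamical Systems in Cosmology, Cambridge Univ. Press (1997).
\bibitem{CLW} E. J. Copeland, A. R. Liddle and D. Wands, Phys. Rev. D \textbf{57} (1998) 4686.
\bibitem{SSC} P. Shah, G. C. Samanta and S. Capozziello, Qualitative behavior of cosmological models combining various matter fields, arXiv:1803.09247.
\bibitem{ALU} A. Alho, W. C. Lim and C. Uggla, Cosmological global dynamical systems analysis, arXiv:2201.07596.
\bibitem{Rendall} A. D. Rendall, Class. Quantum Grav. \textbf{22} (2005) 1655.
\bibitem{AUW1} A. Alho, C. Uggla and J. Wainwright, Quintessence from a state space perspective, arXiv:2209.09684.
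\bibitem{AUW2} A. Alho, C. Uggla and J. Wainwright, Tracking quintessence, arXiv:2311.16775.
\bibitem{LMS} A. R. Liddle, A. Mazumdar and F. E. Schunck, Phys. Rev. D \textbf{58} (1998) 061301.
\bibitem{CvdH} A. A. Coley and R. J. van den Hoogen, Phys. Rev. D \textbf{62} (2000) 023517.
\bibitem{CNV} A. Collinucci, M. Nielsen and T. Van Riet, Class. Quantum Grav. \textbf{22} (2005) 1269.
\bibitem{HPVW} J. Hartong, A. Ploegh, T. Van Riet and D. B. Westra, Class. Quantum Grav. \textbf{23} (2006) 4593.
\bibitem{STT} G. Shiu, F. Tonioni and H. V. Tran, arXiv:2303.03418 and arXiv:2306.07327.
\bibitem{CRV} J. Calder\'on-Infante, I. Ruiz and I. Valenzuela, arXiv:2209.11821.
\bibitem{Tian} S. X. Tian, arXiv:1912.13208 and arXiv:2010.03314.
\bibitem{TW} P. K. Townsend and M. N. R. Wohlfarth, Class. Quantum Grav. \textbf{21} (2004) 5375.
\bibitem{HU} J. M. Heinzle and C. Uggla, Class. Quantum Grav. \textbf{27} (2010) 015009.
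\bibitem{Pazy} A. Pazy, Israel J. Math. \textbf{9} (1971) 235.
\bibitem{HS} H. Hirai and K. Sakabe, arXiv:2404.09746.
\bibitem{Nest} Yu. Nesterov, Math. Program. \textbf{120} (2009) 221.
\bibitem{Amendola} L. Amendola, Phys. Rev. D \textbf{62} (2000) 043511.
\bibitem{FNW} R. Fardon, A. E. Nelson and N. Weiner, JCAP \textbf{10} (2004) 005.
\bibitem{Rock} R. T. Rockafellar, Convex Analysis, Princeton Univ. Press (1970).
\bibitem{PdM} J. Palis and W. de Melo, Geometric Theory of Dynamical Systems, Springer (1982), Ch.~2.
\end{thebibliography}
\end{document}
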